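\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}
\newtheorem{Def}{Definition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Prop}{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}{Remark}

\newcommand\bsum[2]{\binom{#1}{{\leq}\,#2}}

\begin{document}

\title{On a binomial bound for graphs with a large chromatic number and no short odd cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
  We give a short proof of the Berlov--Bogdanov lower bound for the order of a graph which is not $n$-colorable and has no odd cycles of length at most $2k-1$. The proof shows more: such a graph has at least $\binom n0+\binom n1+\dots+\binom nk$ vertices.
\end{abstract}

\section{Introduction}

By a theorem of P.~Erd\H os~\cite{erdos}, forbidding short cycles does not bound the chromatic number of a graph. However, a graph with a large chromatic number needs many vertices even if only the short odd cycles are forbidden. Berlov and Bogdanov~\cite{bb} measured this by the following function.

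\begin{Def}
  For integers $n,k\geq2$, let $f(n,k)$ be the largest integer such that every graph with at most $f(n,k)$ vertices and without odd cycles of length at most $2k-1$ is $n$-colorable.
\end{Def}

For fixed $n$, this function has order $k^{n-1}$; the lower bound is due to Kierstead, Szemer\'edi, and Trotter~\cite{kst}, and the upper bound comes from the graphs of Schrijver~\cite{schrijver}. For $k=2$, the order is $n^2\log n$, by the results of Ajtai, Koml\'os, and Szemer\'edi~\cite{aks} and Kim~\cite{kim}. The main theorem of~\cite{bb} covers all values of the parameters: for $n,k\geq 2$,
\begin{equation}
  f(n,k)\geq \frac{(n+k)(n+k+1)\cdots(n+2k-1)}{2^{k-1}k^k}.
  \label{main}
\end{equation}
Its proof balances two recurrences against each other. One of them is obtained by deleting a large ball, and the other by cutting the graph into balls with small boundaries. Bogdanov~\cite{bogdanov} later used the second idea alone in a more general setting; for $f(n,k)$, this loses a factor of~$2$ as $n\to\infty$.

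The work closest to ours is that of Kamal and Karasev~\cite{kk}, who showed that
$$
  f(n,k)\geq 2\binom{\lfloor n/2\rfloor+k-1}{k-1}+\binom{\lfloor n/2\rfloor+k-1}{k}-2.
$$
Combining their method with a lemma from~\cite{bb}, they also obtained a bound which is asymptotic to $n^k/(2^{k-1}k!)$ for fixed~$k$. They rely on a discrete systolic inequality of Avvakumov, Balitskiy, Hubard, and Karasev~\cite{abhk}, which adapts a method of Guth~\cite{guth} and Papasoglu~\cite{papasoglu}. In the language of graphs, one deletes a largest induced bipartite subgraph and finds, by induction, a vertex with large balls in the remainder. Then one uses each sphere around this vertex as a separator to construct a competing bipartite subgraph, and sums the resulting inequalities over the radii.

We borrow from~\cite{abhk,kk} the plan of deleting an extremal set and keeping track of one vertex for all radii at once. The difference is that we delete a largest \emph{independent set}, and count the \emph{ends of walks of a given length} rather than the vertices of a ball. The induction then starts from a single edge and adds one color at a time. It needs neither separators nor summation over the radii, since its step is just Pascal's rule.

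Section~2 contains the only recurrent inequality that we need. In Section~3, we deduce from it (Theorem~\ref{binomial}) that
$$
  f(n,k)\geq \binom n1+\binom n2+\dots+\binom nk,
$$
and check that this implies~\eqref{main} for all $n,k\geq2$ (Theorem~\ref{estimate}). The proofs do not use the bounds quoted above.

\section{A recurrent bound}

All graphs are finite and simple. We fix an integer $k\geq2$ and call an odd cycle \emph{short} if its length is at most $2k-1$.

For a vertex $v$ of a graph $G$ and an integer $r\geq0$, let $W_r(v,G)$ be the set of ends of the walks of length exactly~$r$ starting at~$v$; a walk may repeat vertices and edges. Thus $W_0(v,G)=\{v\}$, and for $r\geq1$ the set $W_r(v,G)$ consists of all neighbors of the vertices of $W_{r-1}(v,G)$.

\begin{Prop}
  \label{disjoint}
  If $G$ has no short odd cycles and $1\leq r\leq k$, then the sets $W_{r-1}(v,G)$ and $W_r(v,G)$ are disjoint for every vertex~$v$.
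\end{Prop}

\begin{proof}
A common vertex would give a closed walk of odd length $2r-1\leq 2k-1$. A shortest closed walk of odd length is a cycle, because at a repeated vertex it would split into two shorter closed walks, one of them odd. So $G$ would have a short odd cycle.
\end{proof}

\begin{Lemma}
  \label{exchange}
  Let $G$ have no short odd cycles, let $I$ be an independent set of the largest size in~$G$, and let $H=G-I$. Then for every vertex $v$ of~$H$ and every $1\leq r\leq k$,
  $$
    |W_r(v,G)|\geq |W_r(v,H)|+|W_{r-1}(v,H)|.
  $$
\end{Lemma}

\begin{proof}
Put $A=W_{r-1}(v,G)$ and $B=W_r(v,G)$. Remove from $I$ the vertices of $B\cap I$, and add the vertices of $A\setminus I$. The new set is disjoint from~$B$ by Proposition~\ref{disjoint}, whereas all neighbors of the added vertices lie in~$B$. Hence the new set is independent, and the choice of~$I$ gives $|B\cap I|\geq|A\setminus I|$. Therefore,
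$$
  |B|\geq |B\setminus I|+|A\setminus I|\geq |W_r(v,H)|+|W_{r-1}(v,H)|,
$$
since a walk in $H$ is a walk in $G$ ending outside~$I$.
\end{proof}

\begin{Remark}
The exchange used here is classical: it underlies Berge's lemma that an independent set disjoint from a largest one can be matched into it (see, e.g.,~\cite{lm}). Also, if $v$ is not isolated, then $W_r(v,G)$ is the union of the spheres of radii $r,r-2,\dots$ around~$v$; such unions serve as color classes in~\cite{bb}.
\end{Remark}

\section{Explicit bounds}

We write $\bsum mr=\sum_{i=0}^r\binom mi$, where $\binom mi=0$ for $i>m$. By Pascal's rule,
\begin{equation}
  \bsum mr=\bsum{m-1}r+\bsum{m-1}{r-1}\qquad\text{for }m,r\geq1.
  \label{pascal}
\end{equation}

\begin{Theorem}
  \label{binomial}
  If $n\geq1$, and a graph $G$ with $\chi(G)>n$ has no short odd cycles, then $G$ has at least $\bsum nk$ vertices. Consequently, $f(n,k)\geq\bsum nk-1$ for $n,k\geq 2$.
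\end{Theorem}

\begin{proof}
We show by induction on $n$ that every such graph has a vertex~$v$ with
\begin{equation}
  |W_r(v,G)|\geq\bsum{n-1}r\qquad\text{for all }r=0,1,\dots,k.
  \label{walks}
\end{equation}
If $n=1$, then $G$ has an edge and the right-hand side equals~$1$, so either end of this edge will do. If $n>1$, delete a largest independent set from~$G$. The remaining graph~$H$ has no short odd cycles and satisfies $\chi(H)>n-1$; let $v$ be the vertex provided for~$H$ by the induction hypothesis. For $r=0$, both sides of~\eqref{walks} equal~$1$. For $1\leq r\leq k$, Lemma~\ref{exchange} and~\eqref{pascal} give
$$
  |W_r(v,G)|\geq\bsum{n-2}r+\bsum{n-2}{r-1}=\bsum{n-1}r.
$$
This proves~\eqref{walks}.

The sets $W_k(v,G)$ and $W_{k-1}(v,G)$ are disjoint by Proposition~\ref{disjoint}. By~\eqref{walks} and~\eqref{pascal}, together they contain at least $\bsum nk$ vertices.
\end{proof}

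\begin{Remark}
For fixed $k$ and $n\to\infty$, this bound is asymptotic to $n^k/k!$, which is $2^{k-1}$ times the better bound of~\cite{kk}. For fixed $n$ it stops growing at $k=n$, so the bounds of~\cite{kst,kk} are stronger when $k$ is large compared with~$n$.
\end{Remark}

It remains to compare Theorem~\ref{binomial} with~\eqref{main}.

\begin{Theorem}[Berlov and Bogdanov~\cite{bb}]
  \label{estimate}
  If $n\geq2$ and $k\geq2$, then
  $$
    f(n,k)\geq \frac{(n+k)(n+k+1)\cdots(n+2k-1)}{2^{k-1}k^k}.
  $$
\end{Theorem}

\begin{proof}
The numerator equals $k!\binom{n+2k-1}k$, which is $\sum_{i=0}^k k!\binom{2k}{k-i}\binom{n-1}i$ by Vandermonde's identity. Since
$$
  k!\binom{2k}{k-i}\leq\frac{k!}{(k-i)!}\,(2k)^{k-i}\leq 2^{k-i}k^k,
$$
the whole fraction is at most
$$
  \sum_{i=0}^k2^{1-i}\binom{n-1}i\leq\bsum{n-1}k+1\leq\bsum nk-1\leq f(n,k).
$$
Here the second inequality follows from~\eqref{pascal}, because $\bsum{n-1}{k-1}\geq2$ for $n,k\geq2$, and the third one is Theorem~\ref{binomial}.
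\end{proof}

\end{document}
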